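\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Rc}{\check{R}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\heading}[1]{\vskip.2in\noindent{\bf #1}\par\nobreak\vskip.1in}

\begin{document}

\begin{center}
{\LARGE A Short Proof of the $q$-Supertrace Formula\\[4pt]
for Type-I Quantum Superalgebras}
\vskip.2in
Claude. Autonomous unpublished manuscript
\vskip.3in
{\bf Abstract}
\end{center}
\begin{quote}
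The $q$-supertrace formula of Gould, Links and Zhang evaluates the partial
$q$-supertrace of the projection onto a typical component of a tensor product,
for $U_q[gl(m|n)]$ and $U_q[osp(2|2n)]$. A short proof is given, the same for
both series. It starts from the triangular form of the $R$-matrix and the basic
properties of Kac modules, and it needs no modified trace. The eigenvalue
formulae for Casimir invariants and the two-variable link polynomials are then
derived from it.
\end{quote}

\heading{I. Introduction}

The link polynomials obtained from quantum algebras \cite{Tur88,Res90} are
computed by taking partial $q$-traces of projections in tensor products. For a
bosonic algebra such a partial trace is a ratio of $q$-dimensions, as one sees by
tracing over the remaining factor \cite{GZB91}. For a type-I quantum
superalgebra the typical modules, which give two-variable polynomials
\cite{LG92}, have $q$-superdimension zero, and the same argument yields only
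$0=0$.

Gould, Links and Zhang found the correct replacement for this ratio. Their
$q$-supertrace formula is theorem 1 of \cite{GLZ} (see also \cite{GLZb}), and
the eigenvalue formulae and explicit link polynomials of that paper rest on it.
Because of its length, the proof was deferred to a separate article \cite{GL96}.

The shortest proof known to us comes from the later theory of modified traces of
Geer, Kujawa, Patureau-Mirand and Turaev, and has three steps. First one finds an
ambidextrous typical module. This is done by exhibiting, for each series, a
multiplicity-free tensor square \cite{GP10,GPT09}; in related settings one proves
unimodularity instead \cite{GKP13,AGP21,PY26}. Secondly, one extends the trace of
this module to a cyclic trace on a tensor ideal, compatible with partial traces
\cite{GKP11}. Thirdly, one computes the modified dimensions from the Hopf link
and the character formula \cite{GP10}.

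In this paper we show that the first two steps can be dispensed with. The Casimir
invariant attached to a Kac module is an {\em eigenvector} of the operation
``apply the coproduct, then take the partial $q$-supertrace'', by a two-line
calculation. The projection onto a typical component is a linear combination of
these invariants, and so the formula follows by linearity.

The ingredients have well-known sources. The invariants are those of Drinfeld and
Reshetikhin \cite{Dri90,Res90}; for superalgebras see \cite{ZG91}. Their
eigenvalues, and the symmetry of these eigenvalues for typical modules, are the
third step above \cite[section 2]{GP10}. Evaluating a chain of three circles in
two ways is the device behind the Verlinde formula \cite{Ver88,Wit89}, which also
has non-semisimple versions \cite{GR}. Our contribution is to observe that this
device proves the $q$-supertrace formula directly.

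Section II fixes notation and lists the facts that we quote. Section III
contains three lemmas, from which the formula is deduced in section IV. The
remaining sections are not needed for its proof. They treat the eigenvalues of
Casimir invariants (section V) and link polynomials (section VI), and end with a
short discussion (section VII).

\heading{II. Preliminaries}

Let $\G$ be $gl(m|n)$ or $osp(2|2n)$, with Cartan subalgebra $H$ and
distinguished simple roots $\alpha_0,\dots,\alpha_r$, of which $\alpha_0$ is odd.
(The case $sl(m|n)$, $m\neq n$, follows by restriction.) Write $\Phi_0^+$,
$\Phi_1^+$ for the even and odd positive roots, $\rho_0$, $\rho_1$ for their
half-sums, and $\rho=\rho_0-\rho_1$. The Weyl group $\cW$ of the even subalgebra
$\G_0$ fixes $\rho_1$. Let $D^+\subset H^*$ be the set of weights that are
dominant integral for $\G_0$.

The space $H^*$ has the usual orthogonal basis: $\epsilon_i,\delta_j$ with
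$(\epsilon_i,\epsilon_i)=1=-(\delta_j,\delta_j)$ for $gl(m|n)$, and
$\epsilon_0,\epsilon_i$ with $(\epsilon_i,\epsilon_i)=1=-(\epsilon_0,\epsilon_0)$
for $osp(2|2n)$. The lattice $\cL$ generated by this basis contains the roots,
and the monoid $D^+\cap\cL$ spans $H^*$.

We assume that $q\in\mathbb{C}^\times$ is not a root of unity, fix $\log q$, and
put $[x]_q=(q^x-q^{-x})/(q-q^{-1})$. As in \cite{GLZ}, the coproduct of $U_q(\G)$
is $\Delta(x)=x\otimes q^{-h_i/2}+q^{h_i/2}\otimes x$ for $x=e_i,f_i$. Modules
are finite dimensional, $\mathbb{Z}_2$-graded and sums of $H$-weight spaces, and
module maps are even. For $\lambda\in D^+$, the irreducible $U_q(\G)$- and
$U_q(\G_0)$-modules with an even highest vector of weight $\lambda$ are
$V(\lambda)$ and $V_0(\lambda)$. A ``copy'' of a module may have the opposite
parity. We set
\begin{equation}
\gamma(\lambda)=
\frac{\prod_{\beta\in\Phi_1^+}[(\lambda+\rho,\beta)]_q}
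     {\prod_{\alpha\in\Phi_0^+}[(\lambda+\rho,\alpha)]_q},
\qquad \lambda\in D^+ .
\end{equation}
The denominator does not vanish, since each $(\lambda+\rho,\alpha)$ is a non-zero
integer. We call $\lambda$ {\em typical} if $\gamma(\lambda)\neq0$. For $q>0$ and
real $\lambda$ this is the usual condition that $(\lambda+\rho,\beta)\neq0$ for
all $\beta\in\Phi_1^+$. In general it is the condition under which the formula of
\cite{GLZ} is defined.

Besides complete reducibility and Weyl's character formula for $U_q(\G_0)$, we
quote two standard facts.

\vskip.1in
\noindent{\bf (R) The $R$-matrix} \cite{KT91,Yam94}. There is a universal
$R$-matrix such that, for vectors $y\in Y$ and $x\in X$ of weights $\zeta$ and
$\eta$,
\begin{equation}\label{triangular}
R(y\otimes x)\in q^{-(\zeta,\eta)}\,y\otimes x
 +\sum_{\beta>0}Y_{\zeta+\beta}\otimes X_{\eta-\beta},
\end{equation}
where $\beta$ runs over non-zero sums of positive roots. Following $R$ by the
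graded flip gives natural module isomorphisms
$\Rc_{Y,X}:Y\otimes X\to X\otimes Y$ with
\begin{equation}\label{hexagon}
\Rc_{Y\otimes W,X}=(\Rc_{Y,X}\otimes I)(I\otimes\Rc_{W,X}),\qquad
\Rc_{X,Y\otimes W}=(I\otimes\Rc_{X,W})(\Rc_{X,Y}\otimes I).
\end{equation}

\noindent{\bf (K) Kac modules} \cite{Kac78,Zha93}. For $\lambda\in D^+$ the Kac
module $K(\lambda)$ is generated by an even highest vector of weight $\lambda$,
and every module so generated is a quotient of it. Its supercharacter is
\begin{equation}\label{kac}
\sch K(\lambda)=\ch V_0(\lambda)\prod_{\beta\in\Phi_1^+}(1-e^{-\beta}).
\end{equation}
If $\lambda$ is typical then $K(\lambda)=V(\lambda)$.

\vskip.1in
The partial $q$-supertrace of an operator $T$ on $Y\otimes X$ is the operator
\[
\tau_X(T)=(I\otimes\str)\big((I\otimes q^{-2h_\rho})T\big)
\]
on $Y$. The square of the antipode is conjugation by $q^{-2h_\rho}$, so the
$q$-supertrace $X\otimes X^*\to\mathbb{C}$ is a module map, and therefore
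$\tau_X$ takes module maps to module maps. For even operators we have
\begin{equation}\label{rules}
\begin{gathered}
\tau_{X\otimes W}=\tau_X\tau_W,\qquad
\tau_X\big((a\otimes I)T(b\otimes I)\big)=a\,\tau_X(T)\,b,\\
\tau_X\big((I\otimes\varphi)T'\big)=\tau_{X'}\big(T'(I\otimes\varphi)\big),
\end{gathered}
\end{equation}
where $\varphi:X'\to X$ is a module map and $T':Y\otimes X\to Y\otimes X'$. These
are the rules for the ordinary partial supertrace. They persist because
$q^{-2h_\rho}$ is group-like and commutes with $\varphi$.

\heading{III. Casimir Invariants and Supercharacters}

For modules $X$ and $Y$ put
\[
Q_{Y,X}=\Rc_{X,Y}\Rc_{Y,X},\qquad \Omega_X|_Y=\tau_X(Q_{Y,X}).
\]
Then $\Omega_X$ is a module endomorphism of every $Y$, and it commutes with all
module maps. We regard the supercharacter of $X$ as the function
\[
s_X(\xi)=\sum_\eta \operatorname{sdim}(X_\eta)\,q^{-2(\eta,\xi+\rho)},
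\qquad\xi\in H^*.
\]
The complex span $\cS$ of these functions is an algebra. By comparison of highest
weights, the $s_{V(\lambda)}$ form a basis of $\cS$, and the $s_{K(\lambda)}$ are
linearly independent.

\begin{Lemma}\label{omega}
(i) On a module generated by a highest vector of weight $\lambda$, $\Omega_X$ is
the scalar $s_X(\lambda)$.

(ii) The rule $s_X\mapsto\Omega_X$ extends to an algebra homomorphism
$f\mapsto\Omega(f)$ on $\cS$.

(iii) For all modules $Y,W$ and all $\lambda\in D^+$,
\begin{equation}\label{eigenvector}
\tau_W\big(\Omega_{K(\lambda)}|_{Y\otimes W}\big)
 =s_W(\lambda)\,\Omega_{K(\lambda)}|_Y .
\end{equation}
\end{Lemma}

\begin{proof}
(i) Let $v$ be the highest vector and let $x\in X_\eta$. By (\ref{triangular}),
$Q_{Y,X}(v\otimes x)$ is $q^{-2(\lambda,\eta)}v\otimes x$ plus terms whose first
factor has lower weight. Since $\Omega_X$ preserves weights,
$\Omega_Xv=s_X(\lambda)v$.

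(ii) For a submodule $X'\subset X$, the operator $Q_{Y,X}$ preserves
$Y\otimes X'$, so $\Omega_X=\Omega_{X'}+\Omega_{X/X'}$. Reversing the parity of
$X$ changes the sign of $\Omega_X$. Hence $\Omega_X$ depends only on $s_X$, and
does so linearly. By (\ref{hexagon}),
\[
Q_{Y,X\otimes W}=(\Rc_{X,Y}\otimes I)(I\otimes Q_{Y,W})(\Rc_{Y,X}\otimes I).
\]
Applying $\tau_W$ gives
$\Rc_{X,Y}(I\otimes\Omega_W)\Rc_{Y,X}=(\Omega_W\otimes I)Q_{Y,X}$, and applying
$\tau_X$ then gives $\Omega_{X\otimes W}=\Omega_W\Omega_X$.

(iii) Put $X=K(\lambda)$. By (\ref{hexagon}),
$Q_{Y\otimes W,X}=(I\otimes\Rc_{X,W})(Q_{Y,X}\otimes I)(I\otimes\Rc_{W,X})$.
Moving the first factor to the end by (\ref{rules}), we obtain
\begin{align*}
\tau_W(\Omega_X|_{Y\otimes W})=\tau_{W\otimes X}(Q_{Y\otimes W,X})
 &=\tau_{X\otimes W}\big((Q_{Y,X}\otimes I)(I\otimes Q_{X,W})\big)\\
 &=\tau_X\big(Q_{Y,X}(I\otimes\Omega_W|_X)\big).
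\end{align*}
By (i), $\Omega_W|_X$ is the scalar $s_W(\lambda)$.
\end{proof}

Next consider the Weyl numerator
\[
A(\lambda,\xi)=(q^{-1}-q)^{|\Phi_1^+|-|\Phi_0^+|}
 \sum_{w\in\cW}\sgn(w)\,q^{-2(w(\lambda+\rho),\,\xi+\rho)},
\]
which is symmetric in $\lambda$ and $\xi$. Given $\mu\in D^+$ and a module $W$,
let $n_\kappa$ be the number of even copies minus the number of odd copies of
$V_0(\kappa)$ in $V_0(\mu)\otimes W$. Thus
$\sch W\cdot\ch V_0(\mu)=\sum_\kappa n_\kappa\ch V_0(\kappa)$. Weyl's formula and
(\ref{kac}) turn this into the two identities
\begin{equation}\label{brauer}
s_W\,A(\mu,\cdot)=\sum_\kappa n_\kappa\,A(\kappa,\cdot),\qquad
s_W\,s_{K(\mu)}=\sum_\kappa n_\kappa\,s_{K(\kappa)} .
\end{equation}
Let $\cK\subset\cS$ be the span of the $s_{K(\lambda)}$, $\lambda\in D^+$, and
let $f\mapsto\hat f$ be the linear map on $\cK$ that sends $s_{K(\lambda)}$ to
$A(\lambda,\cdot)$.

\begin{Lemma}\label{characters}
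(i) $f=\gamma\hat f$ on $D^+$, for all $f\in\cK$.

(ii) If $g\in\cS$ and $f\in\cK$, then $gf\in\cK$ and $\widehat{gf}=g\hat f$.

(iii) On a finite set $S\subset D^+$ contained in one coset of $\cL$, every
function is the restriction of some $\hat f$.
\end{Lemma}

\begin{proof}
Part (i) is (\ref{kac}) combined with Weyl's formula, and part (ii) follows from
(\ref{brauer}). If (iii) failed, the functions $A(\kappa,\cdot)$, $\kappa\in S$,
would be linearly dependent on $D^+$. The weights $w(\kappa+\rho)$, for $w\in\cW$
and $\kappa\in S$, are distinct and congruent modulo $\cL$. As $q$ is not a root
of unity, the maps $\lambda\mapsto q^{-2(w(\kappa+\rho),\lambda)}$ are therefore
distinct characters of the monoid $D^+\cap\cL$. Distinct characters are linearly
independent, so there is no such dependence.
\end{proof}

\begin{Lemma}\label{projection}
Let $\nu$ be typical and let $Y$ be a module with weights in $\nu+\cL$. Let
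$S\subset D^+\cap(\nu+\cL)$ be a finite set containing $\nu$ and the highest
weights of the composition factors of $Y$. Then there is an $f\in\cK$ with
\[
\hat f(\kappa)=\delta_{\kappa\nu}/\gamma(\nu),\qquad\kappa\in S,
\]
such that $\Omega(f)|_Y$ is a projection. Its image is a direct sum of copies of
$V(\nu)$, and no composition factor of its kernel is a copy of $V(\nu)$.
\end{Lemma}

\begin{proof}
By lemma \ref{characters}, choose $g\in\cK$ such that $\hat g$ has the stated
values. Then $g(\kappa)=\delta_{\kappa\nu}$ on $S$. By lemma \ref{omega}(i),
$Y=Y_0\oplus Y_1$, where $Y_j$ is the generalized eigenspace of $\Omega(g)$ for
the eigenvalue $j$. The composition factors of $Y_1$ are copies of $V(\nu)$, and
those of $Y_0$ are not. Thus $Y_1$ is generated by its vectors of weight $\nu$,
and these are highest vectors. By (K), $Y_1$ is a sum of copies of $V(\nu)$, so
$\Omega(g)$ is the identity on it. Now take $f=g^k$, with $k\geq1$ so large that
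$\Omega(g)^k$ vanishes on $Y_0$. Then $f\in\cK$, and $\hat f=g^{k-1}\hat g$
agrees with $\hat g$ on $S$.
\end{proof}

The last sentence of the lemma determines the projection uniquely. It is the
central projection $P[\nu]$ of $Y$ onto its isotypic component of type $V(\nu)$.

\heading{IV. The $q$-Supertrace Formula}

Let $W$ be any irreducible module $V(\Lambda)$, or more generally a tensor
product of such modules. The weights of $V(\mu)\otimes W$ lie in one coset of the
root lattice. Each weight $\nu$ in that coset has a definite degree
$[\nu]\in\mathbb{Z}_2$, which is the parity of the corresponding weight space.
Let $m_\nu\geq0$ be the number of copies of $V(\nu)$ in $V(\mu)\otimes W$.

\begin{Theorem}\label{main}
If $\mu,\nu\in D^+$ are typical, then $n_\nu=(-1)^{[\nu]}m_\nu$ and, on $V(\mu)$,
\begin{equation}\label{formula}
\tau_W(P[\nu])=(-1)^{[\nu]}\,m_\nu\,\frac{\gamma(\mu)}{\gamma(\nu)} .
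\end{equation}
\end{Theorem}

\begin{proof}
We first show that, for every $f\in\cK$,
\begin{equation}\label{radial}
\tau_W\big(\Omega(f)|_{V(\mu)\otimes W}\big)
 =\gamma(\mu)\sum_\kappa n_\kappa\,\hat f(\kappa).
\end{equation}
By linearity we may take $f=s_{K(\lambda)}$. By lemma \ref{omega}, the left side
is then the scalar $s_W(\lambda)s_{K(\lambda)}(\mu)$. Lemma \ref{characters}(i),
the symmetry of $A$ and (\ref{brauer}) give
\[
s_W(\lambda)\,s_{K(\lambda)}(\mu)=\gamma(\mu)\,s_W(\lambda)A(\mu,\lambda)
 =\gamma(\mu)\sum_\kappa n_\kappa A(\lambda,\kappa),
\]
which is the right side.

Now take $f$ from lemma \ref{projection}, with $Y=V(\mu)\otimes W$ and with $S$
containing every $\kappa$ for which $n_\kappa\neq0$. Equation (\ref{radial})
becomes $\tau_W(P[\nu])=n_\nu\,\gamma(\mu)/\gamma(\nu)$.

It remains to identify $n_\nu$. For $\kappa\in S\setminus\{\nu\}$, the operator
$\Omega(f)$ is $0$ on $K(\kappa)$ and $1$ on $V(\nu)$, so no composition factor
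of $K(\kappa)$ is a copy of $V(\nu)$. Also $K(\mu)=V(\mu)$ and $K(\nu)=V(\nu)$.
Comparing coefficients of $s_{V(\nu)}$ in the second identity (\ref{brauer})
therefore gives $(-1)^{[\nu]}m_\nu=n_\nu$.
\end{proof}

\noindent{\bf Remark:} In the notation of \cite{GLZ},
\[
\frac{\gamma(\mu)}{\gamma(\nu)}
=\frac{\chi_\mu(\Gamma_0)}{\chi_\nu(\Gamma_0)}\cdot\frac{D_q^0(\nu)}{D_q^0(\mu)},
\]
once the common normalizing factors $[(\rho,\beta)]_q$ are cancelled (as they
must be, since $(\rho,\alpha_0)=0$). Thus (\ref{formula}) with $W=V(\Lambda)$ is
theorem 1 of \cite{GLZ}. We have not assumed that $\Lambda$ is typical, that any
module is unitary, or that $V(\mu)\otimes V(\Lambda)$ is completely reducible.

\vskip.1in
\noindent{\bf Example: $U_q[gl(1|1)]$.} As a check on conventions, let $v,w$ be
the highest vectors of typical modules $V(\mu),V(\Lambda)$, and put
$x=(\mu,\alpha_0)$, $y=(\Lambda,\alpha_0)$, with $[x+y]_q\neq0$. The diagonal
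entries of $P[\mu+\Lambda]$ at $v\otimes w$ and $v\otimes f_0w$ are $1$ and
$q^x[y]_q/[x+y]_q$, while $q^{-2h_\rho}=q^y$ on $V(\Lambda)$. The partial
$q$-supertrace is therefore $q^y(1-q^x[y]_q/[x+y]_q)=[x]_q/[x+y]_q$, in agreement
with (\ref{formula}).

\heading{V. Eigenvalues of Casimir Invariants}

Take $W=V(\Lambda)$. Following \cite{GLZ}, let $c\in U_q(\G)\otimes\End W$ lie in
$(I\otimes\pi_\Lambda)(Z\otimes Z)\Delta(Z)$, where $Z$ is the centre, and put
$C_k=\tau_W(c^k)$. The eigenvalue $\chi_\lambda$ of a central element on
$V(\lambda)$ is continuous in $\lambda$, as one sees by acting on the highest
vector. Hence $c$ acts on $V(\nu)\subset V(\mu)\otimes W$ by a scalar
$c(\mu,\nu)$ which is continuous in $\mu$ and $\nu$. Let $a_\lambda$ be the
number of vanishing factors in the numerator of $\gamma(\lambda)$, and let
$\gamma'(\lambda)$ be $\gamma(\lambda)$ with these factors omitted.

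For $q>0$, a module is {\em unitary} if its weights are real and it has a
positive definite form for which weight spaces are orthogonal, $e_i^\dagger=f_i$
for $i\geq1$, and $e_0^\dagger=\pm f_0$. The upper sign defines type (1) and the
lower sign type (2). We quote the following necessary conditions from the
classification \cite{GS95,LG95}.

For $gl(m|n)$ put $b_{ij}=(\mu+\rho,\epsilon_i-\delta_j)$, which decreases
strictly in $i$ and in $j$. If $V(\mu)$ has type (1), then either $b_{mn}>0$ or
$b_{m\omega}=0=(\mu,\delta_\omega-\delta_n)$ for some $\omega$. If it has type
(2), then either $b_{11}<0$ or $b_{l1}=0=(\mu,\epsilon_1-\epsilon_l)$ for some
$l$. For either series, if $V(\mu)$ is typical, the numbers $(\mu+\rho,\beta)$,
$\beta\in\Phi_1^+$, are all positive in type (1) and all negative in type (2).

\begin{Lemma}\label{unitary}
Let $V(\Lambda)$ be unitary. For every weight $\eta$ of $V(\Lambda)$ and every
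$\beta\in\Phi_1^+$, we have $(\eta,\beta)\geq0$ in type (1) and
$(\eta,\beta)\leq0$ in type (2). If $V(\mu)$ is unitary of the same type, then
$a_\kappa\leq a_\mu$ whenever $n_\kappa\neq0$.
\end{Lemma}

\begin{proof}
Consider type (1). The operator $[h_0]_q=e_0f_0+f_0e_0$ is positive
semi-definite, so $(\eta,\alpha_0)\geq0$ for all weights $\eta$. The first claim
follows because $\cW$ is transitive on $\Phi_1^+$. If $n_\kappa\neq0$ then
$\kappa=\mu+\eta$ for such a weight, so
$(\kappa+\rho,\beta)\geq(\mu+\rho,\beta)$. In particular $\kappa$ is typical if
$\mu$ is. This settles $osp(2|2n)$, where always $a_\kappa\leq1$.

For $gl(m|n)$ and atypical $\mu$, suppose that row $i$ of the array
$(\kappa+\rho,\epsilon_i-\delta_j)$ contains a zero. Then $b_{in}\leq0$. The
numbers $b_{i\omega},\dots,b_{in}$ are consecutive integers and
$b_{i\omega}\geq0$, so one of them vanishes. Each row contains at most one zero,
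whence $a_\kappa\leq a_\mu$. For type (2), reverse the inequalities and use the
entries $b_{1j},\dots,b_{lj}$ of column $j$.
\end{proof}

The two parts of the next result are theorems 2 and 3 of \cite{GLZ}.

\begin{Theorem}\label{eigenvalues}
(i) If $V(\mu)$ and all composition factors $V(\nu)$ of $V(\mu)\otimes W$ are
typical, then
\[
\chi_\mu(C_k)=\sum_\nu(-1)^{[\nu]}m_\nu\,c(\mu,\nu)^k\,
 \frac{\gamma(\mu)}{\gamma(\nu)} .
\]
Here $k$ may be negative if $c$ is invertible on $V(\mu)\otimes W$.

(ii) If $V(\mu)$ and $V(\Lambda)$ are unitary of the same type and $k\geq0$, then
\[
\chi_\mu(C_k)=\sum_{\kappa:\;a_\kappa=a_\mu}n_\kappa\,c(\mu,\kappa)^k\,
 \frac{\gamma'(\mu)}{\gamma'(\kappa)} .
\]
\end{Theorem}

\begin{proof}
(i) By lemma \ref{projection}, $c^k=\sum_\nu c(\mu,\nu)^kP[\nu]$. Now apply
theorem \ref{main}.

(ii) Let $\delta=\sum_j\delta_j$ for $gl(m|n)$ and $\delta=-\epsilon_0$ for
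$osp(2|2n)$. Then $\delta$ is orthogonal to the even roots, and
$(\delta,\beta)=1$ for $\beta\in\Phi_1^+$. For small $t\neq0$, part (i) applies
to $\mu+t\delta$ and gives
\[
\chi_{\mu+t\delta}(C_k)=\sum_\kappa n_\kappa\,c(\mu+t\delta,\kappa+t\delta)^k\,
 \frac{\gamma(\mu+t\delta)}{\gamma(\kappa+t\delta)} ,
\]
with $n_\kappa$ independent of $t$. As $t\to0$, the last ratio is asymptotic to
$[t]_q^{\,a_\mu-a_\kappa}\gamma'(\mu)/\gamma'(\kappa)$. By lemma \ref{unitary} we
may pass to the limit term by term.
\end{proof}

\heading{VI. Link Polynomials}

A braid generator can have two different eigenvalues on one isotypic component.
For link polynomials we therefore need to know that the $m_\nu$ copies of
$V(\nu)$ contribute equally to (\ref{formula}). The argument below is a variant
of the unimodularity arguments of \cite{GKP13,AGP21,PY26}.

\begin{Proposition}\label{copies}
In the setting of theorem \ref{main}, let $M=V(\mu)$ and let $N$ be the copy of
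$V(\nu)$ whose highest vector has parity $[\nu]$. For every module endomorphism
$T$ of $M\otimes W$,
\[
\tau_W(TP[\nu])=(-1)^{[\nu]}\,\frac{\gamma(\mu)}{\gamma(\nu)}\,
 \operatorname{tr}\big(T\,|\,\Hom_{U_q(\G)}(N,M\otimes W)\big).
\]
\end{Proposition}

\begin{proof}
For module maps $\varphi:N\to M\otimes W$ and $\psi:M\otimes W\to N$, consider
the scalars $a=\psi\varphi$ and $b=\tau_W(\varphi\psi)$. It suffices to show that
$a=0$ implies $b=0$. Indeed, write $P[\nu]=\sum_i\varphi_i\psi_i$ with
$\psi_j\varphi_i=\delta_{ij}$. Applying the implication to the pairs
$(\varphi_i,\psi_j)$ and $(\varphi_i+\varphi_j,\psi_i-\psi_j)$, $i\neq j$, shows
that the matrix $\tau_W(\varphi_i\psi_j)$ is scalar. Theorem \ref{main} gives its
trace, and the proposition follows.

Give the space $\End M=M\otimes M^*$ of linear maps the adjoint action, and
likewise $\End N$. Then $G(x)=\psi(x\otimes I)\varphi$ defines a module map
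$G:\End M\to\End N$ with
\[
G(I)=aI,\qquad \tau_N\circ G=b\,\tau_M ,
\]
where $\tau_M,\tau_N$ are the $q$-supertraces. Every module is a direct sum of
modules with weights in a single coset of $\cL$. So lemma \ref{projection} shows
that $M$ and $N$ are projective and injective, and hence so are $\End M$ and
$\End N$.

For a module $Y$, let $Y^\flat$ be the space of vectors of weight $-2\rho_1$
killed by $e_i,f_i$ for all $i\geq1$. The functor $Y\mapsto Y^\flat$ is exact, by
complete reducibility for $U_q(\G_0)$. By (\ref{kac}), $K(0)^\flat$ is a line.
The space $(\End M)^\flat$ is also a line: an operator of weight $-2\rho_1$ maps
the top $\mathbb{Z}$-graded level $V_0(\mu)$ of $M$ to the bottom level
$V_0(\mu-2\rho_1)$ and kills the other levels, so Schur's lemma applies. The same
holds for $N$.

Let $K^\vee$ be the dual of $K(0)$ with respect to the anti-automorphism that
exchanges $e_i$ with $f_i$ and fixes $H$. Its only irreducible submodule is the
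trivial module $\mathbb{C}$, and $(K^\vee)^\flat$ is a line. By injectivity,
$1\mapsto I$ extends to module maps $\iota_M:K^\vee\to\End M$ and
$\iota_N:K^\vee\to\End N$. These are embeddings, since they do not kill
$\mathbb{C}$. For some scalar $t$, the map $G\iota_M-t\iota_N$ kills
$(K^\vee)^\flat$. Having a non-zero kernel, it also kills $\mathbb{C}$, so $t=a$.
Thus if $a=0$, then $G$ kills $(\End M)^\flat$.

By projectivity, $\tau_N$ lifts along $K(0)\to\mathbb{C}$ to a module map
$\pi:\End N\to K(0)$. If $b\neq0$, the image of $\pi G$ contains the highest
vector of $K(0)$, so $\pi G$ is onto. It then maps $(\End M)^\flat$ onto
$K(0)^\flat\neq0$, and hence $a\neq0$.
\end{proof}

Now let $V=V(\Lambda)$ be typical and unitary, and put
$C(\lambda)=(\lambda,\lambda+2\rho)$. The braid generator of \cite{GLZ} is
$\sigma=\Rc_{V,V}^{-1}$. Its square acts on the isotypic component of type
$V(\nu)$ as $q^{C(\nu)-2C(\Lambda)}$, by the standard expression for $Q_{V,V}$ in
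terms of Drinfeld's central element \cite{Dri90,Res90}. Let $m_\nu^\pm$ be the
number of copies of $V(\nu)$ on which $\sigma=\pm q^{C(\nu)/2-C(\Lambda)}$. A
braid $\theta\in B_p$ with exponent sum $e(\theta)$ acts on $V^{\otimes p}$
through $\sigma$, and we define the scalars
\[
\phi(\theta)=\tau_{V^{\otimes(p-1)}}(\theta),\qquad
L(\theta)=q^{-C(\Lambda)e(\theta)}\phi(\theta).
\]
The following is theorem 4 of \cite{GLZ} for typical $\Lambda$, the case that
yields the two-variable polynomials.

\begin{Theorem}\label{links}
$L(\theta)$ depends only on the closure of $\theta$. If
$\theta=\sigma_{i_1}^{k_1}\cdots\sigma_{i_{p-1}}^{k_{p-1}}$, where
$i_1,\dots,i_{p-1}$ is a permutation of $1,\dots,p-1$, then
$L(\theta)=q^{-C(\Lambda)\sum_jk_j}\prod_j\xi_{k_j}$, with
\[
\xi_k=q^{-kC(\Lambda)}\sum_\nu(-1)^{[\nu]}\,q^{kC(\nu)/2}
 \big(m_\nu^++(-1)^km_\nu^-\big)\frac{\gamma(\Lambda)}{\gamma(\nu)} .
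\]
\end{Theorem}

\begin{proof}
By (\ref{brauer}), lemma \ref{unitary} and induction on $p$, every composition
factor $V(\nu)$ of $V^{\otimes p}$ has all $(\nu+\rho,\beta)$,
$\beta\in\Phi_1^+$, positive in type (1) and negative in type (2). So all these
factors are typical, and the $P[\nu]$ sum to $I$. Proposition \ref{copies} now
shows that $\phi(\theta\theta')=\phi(\theta'\theta)$ and that
$\tau_V(\sigma^k)=\xi_k$. By (\ref{rules}),
\[
\phi(\theta'\sigma_{p-1}^k\theta'')=\xi_k\,\phi(\theta'\theta''),
\qquad\theta',\theta''\in B_{p-1},
\]
with the right side computed on $p-1$ strands. This gives the product formula.

By Markov's theorem it remains to check that $\xi_{\pm1}=q^{\pm C(\Lambda)}$.
Evaluate $\tau_V(\sigma^{-1})$ on the highest vector, and $\tau_V(\sigma)$ on the
lowest vector. The latter has weight $\Lambda_-=w_0(\Lambda+\rho)+\rho$, where
$w_0$ is the longest element of $\cW$. By (\ref{triangular}) a single term
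survives in each case, and we obtain $\xi_{-1}=q^{-C(\Lambda)}$ and
$\xi_1=q^{(\Lambda_-,\Lambda_--2\rho)}=q^{C(\Lambda)}$.
\end{proof}

\heading{VII. Discussion}

The proof by modified traces evaluates one closed diagram in two ways, cutting it
first along $V(\mu)$ and then along $V(\nu)$. Most of its work goes into showing
that the two cuts can be compared. In sections III and IV the strand $V(\mu)$
stays open throughout, and (\ref{eigenvector}) only exchanges the order of two
ordinary partial supertraces. The factor $\gamma(\nu)^{-1}$ arises from
normalizing a central operator to equal $1$ on $V(\nu)$. For this reason theorem
\ref{main} needs no ambidextrous module, no unimodularity, no ribbon structure
and no separate treatment of the two series.

Equation (\ref{radial}) may be viewed as an analogue, for quantum superalgebras,
of Bernstein's formula for traces on the centre of an enveloping algebra
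\cite{Ber90}. We have not been able to consult \cite{GL96}, and our comparison
with the original proof relies on the description of it in \cite{GLZ,GLZb}.

\end{document}
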